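\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{result}{Result}
\begin{document}

\title{The admissible spectra of stochastic Turing patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demographic noise can produce a spectral peak at finite wavenumber in a linearly stable reaction-diffusion system, even for equal diffusivities. The spectra that can arise in this way are here studied for reaction networks with any number of species, within the linear noise approximation. For equal diffusivities they are completely characterized: a function $S(k)$ can be approached by equal-time structure factors if and only if $S(k)/k^2$ is completely monotone in $k^2$, and bimolecular reactions suffice. Every peak is therefore at least $1.15$ times as wide as the wavenumber it selects, and the exact constant is determined. In contrast, every continuous nonnegative profile can be approached by zero-frequency spectra, or by structure factors as soon as two diffusivities differ. For an arbitrary diffusivity ratio $\rho$, cross diffusion included, we prove that $d\ln S/d\ln k^2\le 1+A\sinh^2(\frac14\ln\rho)$, where $A$ is the factor by which the reactions amplify the fluctuations. This inequality is also optimal. It shows that narrow peaks at similar diffusivities require a large amplification of noise. The Brusselator is discussed as an example.
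\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Turing mechanism explains how species that react and diffuse can select a wavelength without any external template \cite{Turing}. It is a standard starting point for the study of patterns in chemistry, ecology and developmental biology. Its best known weakness is that the homogeneous state cannot be destabilized when all species diffuse at the same rate. An instability at nearly equal rates is possible, but only for kinetics close to a degenerate point \cite{Pearson,Haas}.

The discreteness of the populations offers a way around this restriction. In \cite{McKaneNewman} intrinsic noise was shown to sustain oscillations about a stable fixed point, and the analysis was extended to spatial systems in \cite{Lugo}. Butler and Goldenfeld \cite{BG09} then found noise-induced patterns in a plankton-herbivore model. Biancalani, Fanelli and Di Patti \cite{BFD} studied a Brusselator with finite carrying capacity. They showed that the zero-frequency power spectrum has a peak at nonzero wavenumber in a region of parameters much larger than the Turing region, including the case of equal hopping rates, and named the phenomenon stochastic Turing patterns.

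Later work gave conditions for a peak in two-species models \cite{BG11,Cantini}, and computed the equal-time spectrum from a Lyapunov equation \cite{Hori}; see \cite{MBR} for an overview. Biancalani, Jafarpour and Goldenfeld \cite{Giant} showed that a peak in the dispersion relation requires a non-normal Jacobian, and that non-normality can make the patterns very large. Stochastic Turing patterns have been reported in engineered bacteria \cite{Karig}. Most recently, Mukherjee and Shih \cite{Mukherjee} found in the Levin-Segel model that integration over time reveals peaks that are weak or absent in snapshots.

These studies establish that a peak exists, or that it is high, in given models. To our knowledge it has not been determined which spectra are possible at all. In particular, it is not known whether a suitable network of equally diffusing species could select a wavelength as precisely as a Turing instability does. We address this question for an arbitrary number of species and arbitrary reactions, at the order of the system size expansion used in \cite{BFD}.

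Our first result is a necessary and sufficient condition for a function to be a limit of equal-time spectra of equally diffusing species. It implies that no peak is narrower than that of $k^2e^{-k^2}$, however many species take part, and that this profile can be approached.

We then show that the restriction disappears in two cases. The zero-frequency spectrum can have any shape at equal diffusivities, although its narrow peaks are necessarily saddle points in the plane of wavenumber and frequency. The equal-time spectrum can have any shape once two diffusivities differ, by however little.

Finally, we quantify the cost of this freedom. An optimal inequality, valid for all diffusivities, bounds the steepness of the spectrum in terms of the diffusivity ratio and the amplification of noise. It applies to the model of \cite{BFD} throughout its stable region.

\section{A spatial model with an arbitrary number of species}
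\label{model}

Consider $n$ species on a periodic hypercubic lattice of well mixed cells of side $l$. Let $\boldsymbol\phi$ be the vector of molecule numbers in a cell, divided by the size parameter $N$. Reaction $j$ changes the molecule numbers by the vector $\boldsymbol\sigma_j$ and occurs, to leading order in $N$, at rate $NT_j(\boldsymbol\phi)$. For mass-action kinetics the $T_j$ are monomials, and the network is called bimolecular if their degrees are at most two. We assume a fixed point $\hat{\boldsymbol\phi}$ with positive components, and define there
\begin{equation}
\mathbf J=\sum_j\boldsymbol\sigma_j(\nabla T_j)^T,\qquad
\mathbf B=\sum_jT_j\,\boldsymbol\sigma_j\boldsymbol\sigma_j^T .
\end{equation}
The Jacobian $\mathbf J$ is assumed to be stable, that is, all its eigenvalues have negative real part. The noise matrix $\mathbf B$ is positive semidefinite.

Migration is described by a diffusion matrix $\mathbf D$ and by the covariance $\boldsymbol\Phi$ that the fluctuations would have without reactions. Three rules are covered.

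(a) Molecules of species $p$ hop independently to each neighboring cell at rate $\mu_p>0$. Then $\mathbf D=\mathrm{diag}(\mu_p)$, and $\boldsymbol\Phi=\mathrm{diag}(\hat\phi_p)$ is the Poisson covariance.

(b) Each cell has capacity $N$, and the hopping rate is multiplied by the fraction of vacancies in the target cell. This is the urn rule of \cite{Lugo,BFD}. With $\hat o=1-\sum_p\hat\phi_p>0$,
\begin{equation}
\label{urn}
D_{pq}=\mu_p\bigl(\hat o\,\mathbf 1_{pq}+\hat\phi_p\bigr),\qquad
\boldsymbol\Phi=\mathrm{diag}(\hat\phi_p)-\hat{\boldsymbol\phi}\hat{\boldsymbol\phi}^T,\qquad
\mathbf D\boldsymbol\Phi=\hat o\;\mathrm{diag}(\mu_p\hat\phi_p).
\end{equation}

(c) In the urn model all $\mu_p$ equal $\mu$, and molecules may also swap places at the same rate \cite{FCD}. Then $\mathbf D=\mu\mathbf 1$, with $\boldsymbol\Phi$ as in (\ref{urn}).

In each case $\boldsymbol\Phi$ and $\mathbf D\boldsymbol\Phi$ are symmetric and positive definite. This is the only property of migration used in the bounds below.

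\section{The system size expansion and the spectra of fluctuations}
\label{lna}

Write $\boldsymbol\phi=\hat{\boldsymbol\phi}+\boldsymbol\xi/\sqrt N$. In the linear noise approximation \cite{vanKampen,Lugo} each Fourier mode obeys
\begin{equation}
\label{langevin}
\dot{\boldsymbol\xi}_k=\mathbf M\boldsymbol\xi_k+\boldsymbol\zeta_k,\qquad \mathbf M=\mathbf J-s\mathbf D,
\end{equation}
where $\boldsymbol\zeta_k$ is a white noise with covariance $\mathbf B+2s\mathbf D\boldsymbol\Phi$ and $-s$ is the eigenvalue of the discrete Laplacian. In one dimension $s=2(1-\cos kl)$, and in general $s\simeq(kl)^2$ for $kl\ll1$. We treat $s$ as a continuous variable and call $\sqrt s$ the wavenumber. The lattice modes lie in an interval $[0,s_{\max}]$ with $s_{\max}\ge4$. All statements in this paper concern Eq.~(\ref{langevin}), at values of $s$ for which $\mathbf M$ is stable.

It is convenient to replace $\boldsymbol\xi$ by $\boldsymbol\Phi^{-1/2}\boldsymbol\xi$, keeping the same symbols for the transformed matrices. Then $\boldsymbol\Phi=\mathbf 1$, and $\mathbf D$ becomes $\boldsymbol\Phi^{-1/2}(\mathbf D\boldsymbol\Phi)\boldsymbol\Phi^{-1/2}$, which is symmetric and positive definite. Let $d_-$ and $d_+$ be its smallest and largest eigenvalues, and let $\rho=d_+/d_-$. By \emph{equal diffusivities} we mean $\rho=1$, and we then choose the unit of time so that $\mathbf D=\mathbf 1$.

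The stationary covariance $\boldsymbol\Sigma(s)$ solves
\begin{equation}
\label{lyap}
\mathbf M\boldsymbol\Sigma+\boldsymbol\Sigma\mathbf M^T+\mathbf B+2s\mathbf D=0,
\end{equation}
that is,
\begin{equation}
\label{Lop}
\boldsymbol\Sigma=\mathcal L[\mathbf B+2s\mathbf D],\qquad
\mathcal L[\mathbf X]=\int_0^\infty e^{\mathbf Mt}\,\mathbf X\,e^{\mathbf M^Tt}\,dt .
\end{equation}
We write $\mathbf X\le\mathbf Y$ when $\mathbf Y-\mathbf X$ is positive semidefinite. The map $\mathcal L$ preserves this order.

An observable is a combination $\mathbf v^T\boldsymbol\xi$ with $\mathbf v\neq0$ real, for instance a single species. Its power spectrum and its equal-time structure factor are
\begin{equation}
\label{spectra}
P(s,\omega)=\mathbf g^\dagger(\mathbf B+2s\mathbf D)\,\mathbf g,\quad
\mathbf g=(i\omega-\mathbf M^T)^{-1}\mathbf v,\qquad
S(s)=\mathbf v^T\boldsymbol\Sigma\,\mathbf v=\int P(s,\omega)\frac{d\omega}{2\pi}.
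\end{equation}
The function $S$ describes a snapshot. The function $P(s,0)$, on which the analysis of \cite{BFD} is based, describes the field integrated over a long time.

A \emph{peak} of a spectrum is a local maximum in $s$ at some $s_0>0$. If the spectrum falls to half the peak value on both sides, let $s_-<s_0<s_+$ be the nearest points where it does so. The precision of wavelength selection is measured by the quality factor
\begin{equation}
Q=\frac{\sqrt{s_0}}{\sqrt{s_+}-\sqrt{s_-}} .
\end{equation}

\section{Equal diffusivities and the width of the peak}
\label{equal}

\subsection{The admissible structure factors}

For $\mathbf D=\mathbf 1$ one has $e^{\mathbf Mt}=e^{-st}e^{\mathbf Jt}$. Insert this in (\ref{Lop}), and in the term containing $\mathbf B$ write $e^{-2st}=2s\int_t^\infty e^{-2st'}dt'$. Exchanging the integrals gives
\begin{equation}
\label{reset}
S(s)=2s\int_0^\infty e^{-2st}\,V(t)\,dt,\qquad
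V(t)=\bigl|e^{\mathbf J^Tt}\mathbf v\bigr|^2+\int_0^t\mathbf v^Te^{\mathbf Jt'}\mathbf B\,e^{\mathbf J^Tt'}\mathbf v\,dt'\;\ge0 .
\end{equation}
The function $V(t)$ is the variance of the observable in a single isolated cell that is started with covariance $\boldsymbol\Phi$. Diffusion thus acts as if it restarted the cell at rate $2s$. If $V$ is monotone then so is $S$, so that a peak requires a non-monotone transient of the well mixed variance.

Equation (\ref{reset}) exhibits $S(s)/s$ as the Laplace transform of a nonnegative function. It turns out that this is the only constraint.

\begin{result}
\label{R1}
A continuous function $f$ on $[0,s_{\max}]$ is a uniform limit of structure factors of networks with equal diffusivities if and only if
\begin{equation}
\label{cone}
f(s)=2s\int_{[0,\infty)}e^{-2st}\,d\nu(t),\qquad 0<s\le s_{\max},
\end{equation}
for a nonnegative measure $\nu$. The approximating networks can be taken bimolecular and mass-action, with independent hopping and with a single species as the observable.
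\end{result}

By Bernstein's theorem \cite{Feller}, condition (\ref{cone}) says that $f(s)/s$ is the restriction of a completely monotone function on $(0,\infty)$. The networks are constructed in Appendix \ref{appnet}, and the proof is completed in Appendix \ref{appR1}.

\subsection{The narrowest peak}

Result \ref{R1} places no limit on the height of a peak, but it does limit the width. The same limit holds if one picks, for each wavenumber, the most favorable frequency. Let $R(s)=\max_\omega P(s,\omega)$.

\begin{result}
\label{R2}
For equal diffusivities, let $F$ be either $S$ or $R$. If $F$ has a peak at $s_0$, then for all $s>0$
\begin{equation}
\label{envelope}
F(s)\ge F(s_0)\,x\,e^{1-x},\qquad x=s/s_0 .
\end{equation}
Consequently
\begin{equation}
\label{Qstar}
Q\le Q_*=\frac1{\sqrt{x_+}-\sqrt{x_-}}\simeq0.866,
\end{equation}
where $x_-\simeq0.232$ and $x_+\simeq2.678$ solve $xe^{1-x}=1/2$. The profile (\ref{envelope}) and the value $Q_*$ are approached by bimolecular networks, for both $S$ and $R$.
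\end{result}

To prove the inequality we first show that $\ln[F(s)/s]$ is convex. For $F=S$ this follows from (\ref{reset}) and H\"older's inequality. For $F=R$ set $z=s+i\omega$. Then $\mathbf g=(z-\mathbf J^T)^{-1}\mathbf v$ is a bounded holomorphic function of $z$ in the right half-plane. Since $1/s=\int_0^\infty|e^{-zt/2}|^2dt$, we can write
\begin{equation}
\label{H}
\frac{P(s,\omega)}{s}=\|H(z)\|^2,\qquad
H(z)=\Bigl(t\mapsto e^{-zt/2}\,\mathbf B^{1/2}\mathbf g(z),\ \sqrt2\,\mathbf g(z)\Bigr),
\end{equation}
where $H$ takes values in the Hilbert space $L^2(0,\infty;\mathbb C^n)\oplus\mathbb C^n$. The function $H$ is holomorphic for $\mathrm{Re}\,z>0$ and bounded on every half-plane $\mathrm{Re}\,z\ge s_1>0$. By Hadamard's three-lines theorem, applied to the scalar products of $H$ with unit vectors, $\ln\sup_\omega\|H(s+i\omega)\|$ is convex in $s$.

Now take a supporting line of $\ln[F(s)/s]$ at $s_0$, with slope $\beta$. It gives
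\[
F(s)\ge F(s_0)\,(s/s_0)\,e^{\beta(s-s_0)},
\]
with equality at $s_0$. Since $F$ has a local maximum at $s_0$, so does the right-hand side. Hence $\beta=-1/s_0$, which is (\ref{envelope}). It follows that $s_-\le x_-s_0$ and $s_+\ge x_+s_0$, and this proves (\ref{Qstar}).

As for optimality, Appendix \ref{appR2} gives networks with $m+2$ species whose spectra approach
\begin{equation}
\label{family}
S(s)\propto\frac{s}{(1+s)^{2m+1}},\qquad R(s)\propto\frac{s}{(1+s)^{2m+2}} .
\end{equation}
These have their peaks at $s_0=1/(2m)$ and $s_0=1/(2m+1)$ respectively. As functions of $x=s/s_0$, normalized at the peak, both tend to $xe^{1-x}$ as $m\to\infty$. Three species already give $Q\simeq0.64$ for the structure factor.

The full width at half maximum is thus never smaller than $1/Q_*\simeq1.155$ times the selected wavenumber. Whatever the chemistry, a snapshot of equally diffusing species always contains a broad band of wavelengths.

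\subsection{The spectrum at zero frequency}

The situation is different for $P(s,0)$, and it is different for $S(s)$ as soon as the diffusivities are not exactly equal.

\begin{result}
\label{R3}
Let $f$ be any continuous nonnegative function on $[0,s_{\max}]$.

(i) $f$ is a uniform limit of zero-frequency spectra $P(s,0)$ of networks with equal diffusivities.

(ii) For every fixed $\rho>1$, $f$ is a uniform limit of structure factors $S(s)$ of networks whose only diffusivities are $1$ and $\rho$.

In both cases the networks can be taken bimolecular, mass-action and linearly stable at every wavenumber, with a single species as the observable.
\end{result}

The proof is in Appendix \ref{appR3}. Part (i) strengthens the finding of \cite{BFD} from the existence of a peak to complete control of the spectrum. Without any difference in diffusivity, the time-integrated pattern can have any number of arbitrarily narrow peaks at prescribed wavenumbers. The difference between snapshots and time integrals observed in \cite{Mukherjee} can therefore be arbitrarily large.

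There is no conflict with Result \ref{R2}. The logarithm of the norm of a holomorphic function is subharmonic, so (\ref{H}) gives
\begin{equation}
\label{subh}
\bigl(\partial_s^2+\partial_\omega^2\bigr)\ln P\;\ge\;\partial_s^2\ln s=-\frac1{s^2}.
\end{equation}
The profile (\ref{envelope}) has curvature $-s_0^2\,\partial_s^2\ln F=1$ at its peak. If a peak of $P(s,0)$ has a larger curvature, then (\ref{subh}) forces $\partial_\omega^2\ln P>0$ there. Since $P$ is even in $\omega$, the point $(s_0,0)$ is a saddle, and the selected mode carries more power at nonzero frequencies than at zero frequency.

\section{Unequal diffusivities and the amplification of noise}
\label{unequal}

By Result \ref{R3}(ii), no bound on $Q$ can depend on $\rho$ alone when $\rho>1$. A second quantity is needed. We define the amplification $A(s)$ as the largest eigenvalue of $\boldsymbol\Sigma(s)$. It is the largest ratio, over all observables, between the variance of the mode and its value without reactions. For independent hopping it is the largest Fano factor of the mode. We also set
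\begin{equation}
\chi=\sinh^2\Bigl(\frac{\ln\rho}{4}\Bigr)=\frac14\Bigl(\sqrt\rho+\frac1{\sqrt\rho}-2\Bigr).
\end{equation}

\begin{result}
\label{R4}
For every network, every observable and every stable mode $s>0$,
\begin{equation}
\label{slope}
s\,\frac{d\boldsymbol\Sigma}{ds}\le(1+\chi A)\,\boldsymbol\Sigma,
\qquad\text{and hence}\qquad
\frac{d\ln S}{d\ln s}\le1+\chi A .
\end{equation}
For no $\rho>1$ can $\chi$ be replaced by a smaller number, even for mass-action networks with two species.
\end{result}

Differentiating (\ref{lyap}) with respect to $s$ gives
\begin{equation}
\label{deriv}
\frac{d\boldsymbol\Sigma}{ds}=\mathcal L\bigl[2\mathbf D-(\mathbf D\boldsymbol\Sigma+\boldsymbol\Sigma\mathbf D)\bigr].
\end{equation}
The symmetrized product of two positive matrices need not be positive, and this is what allows the slope to exceed one. Its negative part can be estimated in the manner of the classical bounds on such products \cite{Strang}. Let $\alpha=\sqrt{d_-d_+}$. Since $0\le\boldsymbol\Sigma\le A\mathbf 1$,
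\begin{equation}
2\alpha(\mathbf D\boldsymbol\Sigma+\boldsymbol\Sigma\mathbf D)
=(\mathbf D+\alpha)\boldsymbol\Sigma(\mathbf D+\alpha)-(\mathbf D-\alpha)\boldsymbol\Sigma(\mathbf D-\alpha)
\ge-A\,(\mathbf D-\alpha)^2 .
\end{equation}
For $y\in[d_-,d_+]$ one has $(y-\alpha)^2/(\alpha y)=y/\alpha+\alpha/y-2\le4\chi$. Thus $(\mathbf D-\alpha)^2\le4\chi\alpha\mathbf D$, and $\mathbf D\boldsymbol\Sigma+\boldsymbol\Sigma\mathbf D\ge-2\chi A\,\mathbf D$. Because $\mathcal L$ preserves order and $\mathbf B\ge0$,
\begin{equation}
s\frac{d\boldsymbol\Sigma}{ds}\le(1+\chi A)\,\mathcal L[2s\mathbf D]\le(1+\chi A)\,\boldsymbol\Sigma,
\end{equation}
which is (\ref{slope}). Optimality is proved in Appendix \ref{appR4}.

A first consequence concerns the width of a peak of $S$. Let $\bar A$ be the largest amplification on $[s_-,s_0]$. Integrating (\ref{slope}) gives $\ln2\le(1+\chi\bar A)\ln(s_0/s_-)$. Using $Q\le(1-\sqrt{s_-/s_0})^{-1}$ and $(1-e^{-y})^{-1}\le1+1/y$, we obtain
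\begin{equation}
\label{Qgen}
Q\le1+\frac{2}{\ln2}\,\bigl(1+\chi\bar A\bigr).
\end{equation}
For similar diffusivities $\chi\simeq(\ln\rho)^2/16$. A large quality factor then requires an amplification of order $Q/(\ln\rho)^2$ at least. The giant amplification of \cite{Giant} is therefore unavoidable in any network that selects a wavelength sharply with similar diffusivities.

A second consequence concerns the Turing threshold itself. The function $A(s)$ is locally Lipschitz. Wherever it is differentiable, its derivative equals $\mathbf x^T(d\boldsymbol\Sigma/ds)\mathbf x$ for a leading unit eigenvector $\mathbf x$. Hence (\ref{slope}) gives $s\,dA/ds\le A(1+\chi A)$ almost everywhere, which means that $s(\chi+1/A)$ is nondecreasing. Suppose that the system is at the onset of a Turing or wave instability, and let $s_c$ be the first marginal mode. If $\lambda$ is an eigenvalue of $\mathbf M$, testing (\ref{lyap}) on the corresponding left eigenvector gives $A\ge s\,d_-/|\mathrm{Re}\,\lambda|$. So $A\to\infty$ as $s\uparrow s_c$, and we conclude that
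\begin{equation}
\label{onset}
A(s)\ge\frac{s}{\chi\,(s_c-s)},\qquad 0<s<s_c .
\end{equation}
At $s=s_c/2$, far from the critical mode, the amplification is already at least $1/\chi$. This is about $33$ for $\rho=2$ and about $1760$ for $\rho=1.1$, whatever the number of species. It is known that a Turing instability requires transient growth of perturbations \cite{Neubert}. Inequality (\ref{onset}) gives a quantitative counterpart for the fluctuations, and the example of Appendix \ref{appR4} shows that it is optimal.

The same combination of parameters controls how far a real network can depart from Result \ref{R1}. Choose the unit of time so that $\mathbf D=\mathbf 1+\mathbf E$ with $\|\mathbf E\|=\epsilon=(\rho-1)/(\rho+1)>0$, and put $\eta=\epsilon\sqrt{A(s)}/2$. Let $S_0$ be the structure factor obtained with the same $\mathbf J$, $\mathbf B$ and $\mathbf v$, but with $\mathbf D=\mathbf 1$. If $\epsilon+\eta<1$, then
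\begin{equation}
\label{sandwich}
\frac{1-\epsilon-\eta}{1+\eta}\;S_0\bigl((1+\eta)s\bigr)\le S(s)\le\frac{1+\epsilon+\eta}{1-\eta}\;S_0\bigl((1-\eta)s\bigr).
\end{equation}
Indeed, $(2\eta\mp\mathbf E)\boldsymbol\Sigma(2\eta\mp\mathbf E)\ge0$ and $\mathbf E\boldsymbol\Sigma\mathbf E\le4\eta^2\mathbf 1$ give $\pm(\mathbf E\boldsymbol\Sigma+\boldsymbol\Sigma\mathbf E)\le2\eta(\boldsymbol\Sigma+\mathbf 1)$. With $\tilde{\mathbf M}=\mathbf J-(1-\eta)s$, Eq.~(\ref{lyap}) then yields
\[
-\bigl(\tilde{\mathbf M}\boldsymbol\Sigma+\boldsymbol\Sigma\tilde{\mathbf M}^T\bigr)\le\mathbf B+2s(1+\epsilon+\eta)\le\frac{1+\epsilon+\eta}{1-\eta}\,\bigl[\mathbf B+2(1-\eta)s\bigr].
\]
Applying the map (\ref{Lop}) built from $\tilde{\mathbf M}$ gives the upper bound. The lower bound follows in the same way, with the signs of $\epsilon$ and $\eta$ and the inequalities reversed. The equal-diffusivity theory thus holds up to relative errors, in amplitude and in wavenumber, of order $\epsilon(1+\sqrt A)$.

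\section{Application to the Brusselator model}
\label{bruss}

The model of \cite{BFD} has two species $X$ and $Y$, with fixed-point fractions $\hat\phi$ and $\hat\psi$ and hopping rates $\mu$ and $\delta$. It follows rule (b). Since $\sqrt\rho+1/\sqrt\rho=\mathrm{tr}\,\mathbf D/\sqrt{\det\mathbf D}$ for two species, Result \ref{R4} and its consequences apply with
\begin{equation}
\chi=\frac{\mu(1-\hat\psi)+\delta(1-\hat\phi)}{4\sqrt{\mu\delta\,(1-\hat\phi-\hat\psi)}}-\frac12 .
\end{equation}
For $\delta=\mu$ the eigenvalues of $\mathbf D$ are $\mu$ and $\mu\hat o$, so equal hopping rates do not mean equal diffusivities. This is why the urn model can have a genuine Turing instability at $\delta=\mu$, as pointed out in \cite{FCD}. With the feed and removal rates set to one, as in \cite{BFD}, the relevant fixed point has $\hat o=\hat\phi>1/4$. Hence $\rho<4$ and $\chi<1/8$, and $d\ln S/d\ln s\le1+A/8$ for all values of the remaining rates. If swaps are allowed, as in rule (c), Result \ref{R2} applies instead.

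For an example with truly equal diffusivities, take the Brusselator with independent hopping and mean-field kinetics
\[
\dot\phi=1-(1+b)\phi+c\phi^2\psi,\qquad\dot\psi=b\phi-c\phi^2\psi .
\]
Its spatial correlations are a classical subject \cite{Nicolis}. In the original variables,
\begin{equation}
\mathbf J=\begin{pmatrix}b-1&c\\-b&-c\end{pmatrix},\qquad
\mathbf B=2\begin{pmatrix}1+b&-b\\-b&b\end{pmatrix},\qquad
\boldsymbol\Phi=\begin{pmatrix}1&0\\0&b/c\end{pmatrix}.
\end{equation}
The fixed point is stable for $\tau=1+c-b>0$. Solving the Lyapunov equation for species $X$ gives
\begin{equation}
S_X(s)=1+2b\,\frac{c+(\tau+c)s+2s^2}{(\tau+2s)(c+\tau s+s^2)} .
\end{equation}
Its derivative has the sign of
\[
c^2(\tau-2)-2\tau c\,s-(\tau^2+3\tau c+2c)s^2-4(\tau+c)s^3-4s^4 .
\]
There is therefore a peak if and only if $c>b+1$, and it is unique.

Now take $b=(\sqrt c-1)^2$, so that $\tau=2\sqrt c$, and set $s=\sqrt c\,y$. We assume cells fine enough for these modes to be resolved. As $c\to\infty$ one finds $S_X/c\to y/(1+y)^3$, while $S_X(0)\simeq\sqrt c$. The peak thus rises arbitrarily high above both the Poisson level and the homogeneous mode. Its quality factor nevertheless tends to $0.64$, below the universal limit $Q_*$.

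\section{Conclusion}
\label{conc}

Intrinsic noise produces spectral peaks far outside the Turing region, and we have determined how much order these peaks can represent. For equal diffusivities the possible structure factors are, up to uniform limits, exactly the mixtures of the profiles $k^2e^{-tk^2}$. Their quality factor never exceeds $Q_*\simeq0.866$. The zero-frequency spectrum is free of any such constraint. For unequal diffusivities sharp selection is possible in snapshots too, at the price in noise amplification set by (\ref{slope}).

The bounds require no knowledge of the reactions and can be compared directly with measured spectra. A snapshot spectrum that violates (\ref{envelope}) cannot be due to small intrinsic fluctuations of equally diffusing, locally reacting species about a stable homogeneous state.

Some limits of the analysis should be kept in mind. The linear noise approximation corresponds to large $N$ for a fixed network, and nothing is claimed about strongly nonlinear fluctuations. The networks behind Results \ref{R1} and \ref{R3} may need many species and very unequal abundances. We have not determined the best value of $Q_*$ for a fixed number of species, nor the best constant in (\ref{slope}) for bimolecular reactions, and the derived bound (\ref{Qgen}) is not claimed to be optimal.

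\appendix*
\section{Construction of the networks and remaining proofs}

\subsection{A family of bimolecular networks}
\label{appnet}

Chemical implementations of linear filters are discussed in \cite{Oishi}, and stable reaction-diffusion systems are treated as spatial filters in \cite{Perkins}. Here the signal to be filtered is itself intrinsic noise, and the noise of the filter must be controlled.

Fix rates $\gamma,r>0$ and a real polynomial $\Pi(y_1,y_2)$. Hopping is independent, and each species has diffusivity $1$ or $\rho$. The network has three parts.

The \emph{source} $X_0$ has diffusivity $1$ and reacts as $\emptyset\rightleftharpoons X_0$, with both rate constants equal to $\gamma$. Thus $\hat\phi_0=1$.

Each \emph{relay} $X_j$ has a parent $X_p$, which is the source or an earlier relay. It reacts as $X_p\to X_p+X_j$ with rate constant $rL/\hat\phi_p$, and as $X_j\to\emptyset$ with rate constant $r$. Thus $\hat\phi_j=L$. For every monomial $w\,y_1^{i_1}y_2^{i_2}$ of $\Pi$ we build a chain that starts at the source and contains $i_1$ relays of diffusivity $1$ and $i_2$ relays of diffusivity $\rho$. Chains may share their initial members.

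The \emph{readout} $Z$ has diffusivity $1$. Let $X_j$ be the last member of the chain with coefficient $w$ (the source, for the constant monomial). We add the reaction
\[
X_j\to X_j+Z\ \text{ with rate constant } r\theta wL/\hat\phi_j\quad(w>0),\qquad
X_j+Z\to X_j\ \text{ with rate constant } r\theta|w|/\hat\phi_j\quad(w<0).
\]
Let $w_+$ and $w_-$ be the sums of $|w|$ over the positive and the negative coefficients, and fix $\theta>0$ with $\theta w_\pm\le1$. Finally we add $\emptyset\to Z$ with rate constant $rL(1-\theta w_+)$, and $Z\to\emptyset$ with rate constant $r(1-\theta w_-)$. Then $\hat\phi_Z=L$.

In terms of the relative fluctuations $u_j=\xi_j/\hat\phi_j$ of the original variables, Eq.~(\ref{langevin}) reads
\begin{equation}
\label{cascade}
\begin{split}
\dot u_0&=-(\gamma+s)u_0+\zeta_0,\\
\dot u_j&=-(r+s\mu_j)u_j+r\,u_p+\zeta_j,\\
\dot u_Z&=-(r+s)u_Z+r\theta\sum_{\rm chains}w\,u_j+\zeta_Z .
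\end{split}
\end{equation}
The drift matrix is triangular with negative diagonal, so every mode is stable, and it does not depend on $L$. Each reaction changes only one species, so the noises are independent. Their intensities are $2(\gamma+s)$ for the source, $2(r+s\mu_j)/L$ for a relay and $2(r+s)/L$ for the readout.

Define
\[
y_1=\frac{r}{r+s+i\omega},\qquad y_2=\frac{r}{r+\rho s+i\omega}.
\]
The transfer function from $u_0$ to $u_Z$ is $\theta\,y_1\Pi(y_1,y_2)$. All noises other than $\zeta_0$ contribute $1/L$ times a fixed bounded function to the spectra of $u_Z$. As $L\to\infty$, the spectra of $Z$ divided by $(L\theta)^2$ therefore converge, uniformly for $s\in[0,s_{\max}]$ and real $\omega$, to
\begin{equation}
\label{PPi}
P_\Pi(s,\omega)=\frac{2(\gamma+s)}{(\gamma+s)^2+\omega^2}\,\bigl|y_1\Pi(y_1,y_2)\bigr|^2,\qquad
S_\Pi(s)=\int P_\Pi\,\frac{d\omega}{2\pi}.
\end{equation}
Rescaling the rate constants so that all concentrations are multiplied by a common factor leaves $\mathbf J$ unchanged and multiplies the spectra by that factor. The prefactor $(L\theta)^2$ can thus be removed. Hence $P_\Pi$ and $S_\Pi$ are uniform limits of spectra of bimolecular networks. If $\Pi$ depends only on $y_1$, all diffusivities are equal.

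\subsection{Proof of Result \ref{R1}}
\label{appR1}

\emph{Necessity.} Let $S_j\to f$ uniformly. By (\ref{reset}), each $S_j$ has the form (\ref{cone}) with a measure $\nu_j$. For fixed $s\in(0,s_{\max}]$ and any $t_1>0$,
\[
\nu_j[0,t_1]\le e^{2st_1}\frac{S_j(s)}{2s},\qquad
\int_{t>t_1}e^{-2st}d\nu_j\le e^{-st_1}\frac{S_j(s/2)}{s}.
\]
By the first bound and Helly's selection theorem, a subsequence converges vaguely on $[0,\infty)$ to a measure $\nu$. By the second, the tails of the Laplace integrals are small uniformly in $j$. We can therefore pass to the limit in (\ref{cone}).

\emph{Sufficiency.} Let $f$ satisfy (\ref{cone}). That formula extends $f$ continuously to $[0,\infty)$. Hence, for small $\gamma>0$, $f$ is uniformly close on $[0,s_{\max}]$ to
\[
f(s+\gamma)=2(\gamma+s)\int e^{-2st}\,d\nu_\gamma,\qquad d\nu_\gamma=e^{-2\gamma t}d\nu .
\]
Fix such a $\gamma$. The measure $\nu_\gamma$ is finite. Convolving it with the uniform density on $[0,t_0]$ multiplies its Laplace transform by $(1-e^{-2st_0})/(2st_0)$, which tends to one uniformly on $[0,s_{\max}]$ as $t_0\to0$. The convolution has a density, which we write as $h(t)^2$ with $h\in L^2(0,\infty)$. It thus suffices to approximate
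\begin{equation}
\label{target}
2(\gamma+s)\int_0^\infty e^{-2st}h(t)^2\,dt .
\end{equation}

Take $r=\gamma$ and $\Pi=\sum_jw_jy_1^j$. With $z=s+i\omega$, the function $y_1\Pi/(\gamma+z)$ is the Laplace transform of
\[
h_\Pi(t)=e^{-\gamma t}\sum_jw_j\frac{(\gamma t)^{j+1}}{(j+1)!}.
\]
By Parseval's identity, $S_\Pi$ equals (\ref{target}) with $h_\Pi$ in place of $h$. The functions $h_\Pi$ are all the products of $te^{-\gamma t}$ with a polynomial. They are dense in $L^2(0,\infty)$, because the Laguerre polynomials are complete for the weight $t^2e^{-2\gamma t}$ \cite{Szego}. Finally, for all $s\ge0$,
\[
\Bigl|\int_0^\infty e^{-2st}\bigl(h^2-h_\Pi^2\bigr)dt\Bigr|\le\|h-h_\Pi\|_2\,\|h+h_\Pi\|_2 .
\]
So $S_\Pi$ approximates (\ref{target}) uniformly on $[0,s_{\max}]$, and the proof is complete.

\subsection{The extremal family for Result \ref{R2}}
\label{appR2}

Take $r=1$ and $\Pi=y_1^{m-1}(1-y_1)$ with $m\ge1$. A single chain of $m$ relays suffices, so there are $m+2$ species. Here $y_1\Pi=z/(1+z)^{m+1}$, and
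\[
P_\Pi=\frac{2(\gamma+s)|z|^2}{|\gamma+z|^2\,|1+z|^{2m+2}} .
\]
The quantity $(\gamma+s)|z|^2/|\gamma+z|^2$ lies between $s^2/(\gamma+s)\ge s-\gamma$ and $s+\gamma$. Hence
\[
\Bigl|P_\Pi-\frac{2s}{|1+z|^{2m+2}}\Bigr|\le\frac{2\gamma}{|1+z|^{2m+2}} .
\]
Integrating or maximizing over $\omega$ and letting $\gamma\to0$ gives (\ref{family}), with uniform convergence. The limiting profiles increase strictly up to the peak and then decrease strictly. The position of the maximum and the half-height points therefore converge as well.

For $m=1$ the profile $s/(1+s)^3$ has $s_0=1/2$, $s_+=2$ and $s_-=(3\sqrt3-5)/2$, which gives $Q\simeq0.64$.

\subsection{Proof of Result \ref{R3}}
\label{appR3}

(i) Take $r=\gamma=1$ and $\Pi=\Pi(y_1)$. Then
\[
P_\Pi(s,0)=\frac{2}{(1+s)^3}\;\Pi\Bigl(\frac1{1+s}\Bigr)^2 .
\]
By the Weierstrass theorem, $\sqrt{(1+s)^3f(s)/2}$ is a uniform limit of polynomials in $1/(1+s)$ on $[0,s_{\max}]$. This proves (i).

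(ii) The construction rests on the identity
\[
y_1-y_2=(\rho-1)\,\frac sr\;y_1y_2 ,
\]
which isolates the wavenumber from the frequency. Choose a polynomial $q(s)=\sum_{j=0}^mq_js^j$ uniformly close to $\sqrt f$, and set
\[
\Pi=\sum_{j=0}^mq_j\Bigl(\frac r{\rho-1}\Bigr)^j(y_1-y_2)^j(y_1y_2)^{m-j}=q(s)\,(y_1y_2)^m .
\]
With $\gamma=1$, Eq.~(\ref{PPi}) gives
\[
S_\Pi(s)=q(s)^2\int\frac{2(1+s)}{(1+s)^2+\omega^2}\,|y_1|^{2m+2}\,|y_2|^{2m}\,\frac{d\omega}{2\pi}.
\]
As $r\to\infty$, both $|y_1|$ and $|y_2|$ increase to one, and so does the integral. The integral is continuous in $s$, so the convergence is uniform on $[0,s_{\max}]$ by Dini's theorem. Thus $S_\Pi\to q^2$, which proves (ii).

\subsection{Optimality of Result \ref{R4}}
\label{appR4}

Take two species with $\boldsymbol\Phi=\mathbf 1$ and $\mathbf D=\mathrm{diag}(1,\alpha^2)$, where $\alpha=\sqrt\rho>1$. Then $\chi=(\alpha-1)^2/(4\alpha)$. For the moment let $\mathbf B=0$. Introduce the coordinates $U=\alpha\xi_1+\xi_2$ and $W=\xi_1+\xi_2$, and let $\mathbf J=\mathrm{diag}(-\lambda,-K)$ in these coordinates, with $\lambda,K>0$. Then
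\[
\mathbf M=\begin{pmatrix}\alpha s-\lambda&-\alpha(\alpha+1)s\\(\alpha+1)s&-K-(\alpha^2+\alpha+1)s\end{pmatrix},
\]
which is stable for $s<\lambda/\alpha$. The noise acting on $U$ has intensity $4\alpha^2s$.

Divide the Lyapunov equations for $\langle UW\rangle$ and $\langle W^2\rangle$ by $K$. The resulting linear system has coefficients polynomial in $s$ and $1/K$, and it is nonsingular at $1/K=0$. As $K\to\infty$ its solution therefore converges, together with its derivative in $s$, to
\[
\langle UW\rangle=\langle W^2\rangle=0,\qquad\langle U^2\rangle=\frac{2\alpha^2s}{\lambda-\alpha s}.
\]
On the line $W=0$ we have $\boldsymbol\xi=U\,(1,-1)^T/(\alpha-1)$, so $A=2\langle U^2\rangle/(\alpha-1)^2$. For the observable $U$ we obtain
\[
\chi A=\frac{\alpha s}{\lambda-\alpha s},\qquad
\frac{d\ln S}{d\ln s}=1+\frac{\alpha s}{\lambda-\alpha s}=1+\chi A .
\]
Thus (\ref{slope}) is an equality in the limit, for every $0<s<\lambda/\alpha$. So is (\ref{onset}), with $s_c=\lambda/\alpha$. Choosing $\lambda>\alpha s_{\max}$ makes all lattice modes stable.

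It remains to approximate the pair $(\mathbf J,\mathbf B=0)$, for fixed $K$, by a mass-action network. Give each species $p$ one reaction that adds a molecule and one that removes a molecule, with rates
\[
\kappa\,\phi_1^{m_{p1}}\phi_2^{m_{p2}}\qquad\text{and}\qquad\kappa\,\phi_1^{m'_{p1}}\phi_2^{m'_{p2}},
\]
where the exponents are positive integers. Then $(1,1)$ is a fixed point, $\boldsymbol\Phi=\mathbf 1$ and $\mathbf B=2\kappa\mathbf 1$, and the Jacobian has entries $\kappa(m_{pq}-m'_{pq})$. The exponents can be chosen so that these entries are within $\kappa$ of those of $\mathbf J$. Since $\boldsymbol\Sigma$ and $d\boldsymbol\Sigma/ds$ depend continuously on $(\mathbf J,\mathbf B)$ at a stable mode, letting $\kappa\to0$ completes the proof.

\end{document}
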